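\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\BJ}{\mathrm{BJ}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Optimality of the Born--Jordan Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Wigner, a sesquilinear phase-space distribution with the correct marginals must take negative values. We determine how much negativity is unavoidable. If a distribution has the correct position marginal and represents coherent states near their centres, then the supremum of its $L^1$ norm over normalized superpositions of $N$ coherent states is at least $\sqrt N/6$. In particular, no quantization of Cohen type with a correct marginal is bounded from $L^\infty$ to the operators on $L^2$. For one degree of freedom the Born--Jordan distribution attains the order $\sqrt N$, whereas the Wigner distribution grows at least linearly. On signals with time-bandwidth product at most $R$, the largest $L^1$ norm of the Born--Jordan distribution has order $\log R$. We prove that this too is the smallest possible order, among all sesquilinear distributions with the correct position marginal and the finite support property. In higher dimension the best order in $N$ is still $\sqrt N$. It is attained by an explicit isotropic kernel, but not by the Born--Jordan kernel.
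\end{abstract}

\maketitle

\section{Introduction}

A phase-space distribution describes a quantum state, or a signal, by a function of position and momentum together. In units where $2\pi\hbar=1$, the basic example is the Wigner distribution $Wf=W(f,f)$, where
\[
W(f,h)(x,p)=\int_{\R^n}e^{-2\pi ipy}f(x+y/2)\overline{h(x-y/2)}\,dy .
\]
Its marginals are $|f|^2$ and $|\widehat f|^2$. Being quadratic in $f$, it also contains an oscillating interference term for each pair of components of the signal. One usually tries to damp these terms within Cohen's class \cite{cohen}, that is, by multiplying the Fourier transform of $Wf$ by a kernel $\Phi(\eta,y)$. The choice
\[
\Theta(\eta,y)=\frac{\sin(\pi\eta y)}{\pi\eta y}
\]
gives the Born--Jordan distribution $Q_\BJ f$, which is dual to the quantization rule originating in \cite{bj}. It keeps both marginals, and in numerical experiments it shows far less interference than $Wf$; see \cite{bdo}.

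In their study of the invertibility of this quantization, Cordero, de Gosson and Nicola \cite{cgn1} single out the analytic quantification of this effect as an open problem. In \cite{cgn2} they proved a microlocal gain of two derivatives in the directions where $\eta y\neq0$, and showed that there is no global gain in modulation spaces. With D\"orfler they then introduced the kernels $\Theta^k$ \cite{cgdn1}. After testing them on sums of Gaussian atoms, they asked which kernels of the Cohen class damp the artefacts best \cite[Section 5]{cgdn2}.

We address both problems by measuring interference with the $L^1$ norm. If $Qf$ is real and has integral $\|f\|^2=1$, then $\|Qf\|_1-1$ is twice the mass of its negative part. This is the usual negativity of quantum optics \cite{kz}. We put
\begin{align*}
\I_Q(N)&=\sup\{\|Qf\|_1:\ f\in\mathcal G_N,\ \|f\|=1\},\\
\J_Q(R)&=\sup\{\|Qf\|_1:\ f\in\mathcal S,\ \Delta(f)\le R,\ \|f\|=1\}.
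\end{align*}
Here $\mathcal G_N$ consists of the linear combinations of at most $N$ Gaussian coherent states, placed anywhere in phase space, and $\Delta(f)$ is the product of the standard deviations of position and momentum. For a spectrogram both quantities equal $1$, but the marginals are blurred. If the marginals are correct, Wigner's theorem \cite{wigner} says that negative values must occur. It does not say how much negative mass there must be, and to our knowledge neither do its extensions, such as \cite{janssen,fme}. Our first result does (Theorem \ref{thmN}).
\par\medskip
{\it Let $Q$ be a sesquilinear distribution with the correct position marginal. If $Q$ belongs to the Cohen class, or merely represents coherent states uniformly near their centres, then $\I_Q(N)\ge\sqrt N/6$ for every $N$.}
\par\medskip
It follows that, for every real distribution with a bounded continuous kernel and a correct marginal, a generic state has infinite negativity (Corollary \ref{corgeneric}).

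Our second result is that for one degree of freedom the Born--Jordan distribution has the least possible growth, both in $N$ and in $R$ (Theorems \ref{thmR} and \ref{thmone}).
\par\medskip
{\it Let $n=1$. Then
\[
\I_\BJ(N)\asymp\sqrt N,\qquad \J_\BJ(R)\asymp\log R,
\]
while $\I_W(N)\ge 2N/\pi$ and $\J_W(R)\ge c\sqrt R$. Every sesquilinear distribution with the correct position marginal and the finite frequency support property satisfies $\J_Q(R)\ge c\log R$, with an absolute constant $c>0$.}
\par\medskip
The optimality concerns the order of magnitude in the worst case, and it does not characterize $\Theta$: the Choi--Williams kernel \cite{cw} has the same orders. The kernels $\Theta^k$ improve neither of them, in spite of their stronger smoothing (Theorem \ref{thmN} and Proposition \ref{propscale}). For several degrees of freedom the answer changes (Theorem \ref{thmhigher}).
\par\medskip
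{\it Let $n\ge2$. Then $\I_\BJ(N)\ge2N/\pi$, and the same holds for every normalized kernel depending only on the scalar product $\eta y$. The optimal order $\sqrt N$ is attained by the kernel $e^{-|\eta|^2|y|^2}$.}
\par\medskip
The lower bounds start from the known observation that a correct marginal forces cross terms between components which overlap in time; cf.\ \cite{lpa}. The difficulty is that an arbitrary distribution may put these terms at any frequency, so that many of them could overlap and cancel. We separate them by choosing the frequencies at random on very different scales. Lacunary frequencies play a related role in Ching's unbounded operator of type $1,1$ \cite{ching}. When $R$ is prescribed there is no room for such scales. We then compare the extremal problems for different bandwidths, and show that on average each doubling of the bandwidth adds a fixed amount to the norm. The upper bounds use a dyadic decomposition of the kernel and a count of well separated pairs of cubes.

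Let us mention the closest earlier results. Hearon and Amin \cite{ha} showed that, under marginal and support constraints, the Born--Jordan kernel minimizes the pointwise variance for white noise. Global $L^q$ bounds for $Q_\BJ$ with $q\ge2$ are studied in \cite{bdo,sst}, and Wang \cite{wang} has settled the critical exponent. For the Wigner distribution, generic non-integrability is proved in \cite[Section 6]{lerner}, and linear growth in $N$ is familiar; see e.g.\ \cite{chv}. For Born--Jordan quantization itself, the failure of the bound by the supremum of the symbol also follows from Frank's recent counterexample \cite[Theorem 5]{frank} on commutators $[a(\widehat x),b(\widehat p)]$, since these are multiples of Born--Jordan operators with symbol $\nabla a\cdot\nabla b$.
\par\medskip
Section 2 contains the definitions and three auxiliary results. The two universal lower bounds are proved in Sections 3 and 4, and the upper bound in Section 5. In Section 6 we combine them and make the comparison with the Wigner distribution.

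\section{Notation and preliminary results}

\subsection{Notation}
Points of phase space are written $z=(x,p)$, the dual variables are $(\eta,y)$, and $xp$ is the scalar product. We set $J(x,p)=(p,-x)$. The Fourier transform is $\widehat f(p)=\int e^{-2\pi ixp}f(x)\,dx$, and $\|\cdot\|$ is the $L^2$ norm. The operators $\widehat x_\nu$ and $\widehat p_\nu=(2\pi i)^{-1}\partial_\nu$ are position and momentum. The coherent states are
\[
g_z(t)=e^{2\pi ipt}g(t-x),\qquad g(t)=2^{n/4}e^{-\pi|t|^2},
\]
and for $f\ne0$
\[
\Delta(f)=\|f\|^{-2}\inf_{x_0,p_0}\big\||x-x_0|f\big\|\,\big\||p-p_0|\widehat f\,\big\| .
\]
We always take $R\ge2$. The positive constants $c,C$, and those implicit in $\asymp$, depend at most on $n$.

\subsection{Phase-space distributions}

\begin{definition}
A \emph{sesquilinear distribution} is a sesquilinear map
\[
Q:\mathcal S(\R^n)\times\mathcal S(\R^n)\to L^1_{\rm loc}(\R^{2n}).
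\]
We write $Qf=Q(f,f)$ and allow $\|Qf\|_1=\infty$. We consider three properties.
\begin{itemize}
\item[(M)] \emph{Position marginal.} If $Qf\in L^1$, then $\int Qf(x,p)\,dp=|f(x)|^2$ a.e.
\item[(L)] \emph{Localization.} $\displaystyle\lim_{r\to\infty}\sup_z\int_{|w-z|>r}|Qg_z(w)|\,dw=0$.
\item[(S)] \emph{Finite frequency support} ($n=1$). If $\widehat f$ is supported in $[a,b]$, then $Qf$ vanishes a.e.\ outside $\R\times[a,b]$.
\end{itemize}
\end{definition}

Properties (M) and (S) are on the classical list of requirements in \cite{cm}. We do not assume that $Q$ is real, continuous or covariant. By (M), $\I_Q\ge1$ and $\J_Q\ge1$. If $\|Qf\|_1\le B\|f\|^2$ on a linear subspace and (M) holds, then polarization gives, for $f,h$ in that subspace,
\begin{equation}\label{polar}
\|Q(f,h)\|_1\le2B\|f\|\|h\|,\qquad \int Q(f,h)(x,p)\,dp=f(x)\overline{h(x)}.
\end{equation}

\begin{remark}
Some hypothesis like (L) or (S) is needed for any growing lower bound. Indeed
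\[
Qf(x,p)=|f(x)|^2g(p)^2+g(x)^2|\widehat f(p)|^2-\|f\|^2g(x)^2g(p)^2
\]
has both marginals and $L^1$ norm at most $3\|f\|^2$, but it places every state near the coordinate axes.
\end{remark}

The Cohen class consists of the maps $Q(f,h)=W(f,h)\ast\theta$ with $\theta\in\mathcal S'(\R^{2n})$; see \cite{gro} for the standard facts which follow. For these maps $Qg_z=Qg(\cdot-z)$. Hence either (L) holds, or $Qg\notin L^1$ and $\I_Q\equiv\infty$. The Fourier transform of $W(f,h)$ is
\begin{equation}\label{amb}
\begin{split}
A(f,h)(\eta,y)&=\int e^{-2\pi ix\eta}f(x-y/2)\overline{h(x+y/2)}\,dx\\
&=\int e^{-2\pi ipy}\widehat f(p+\eta/2)\overline{\widehat h(p-\eta/2)}\,dp .
\end{split}
\end{equation}
For a bounded continuous kernel $\Phi$, let $Q_\Phi(f,h)$ be the function with Fourier transform $\Phi A(f,h)$. By Moyal's identity $Q_\Phi$ is continuous from $L^2\times L^2$ to $L^2$. It satisfies (M) if $\Phi(\eta,0)=1$. The kernel $e^{-2\pi i(\tau-1/2)\eta y}$ gives
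\[
W_\tau(f,h)(x,p)=\int e^{2\pi ix\eta}\widehat f(p+(1-\tau)\eta)\overline{\widehat h(p-\tau\eta)}\,d\eta .
\]
In particular $W_{1/2}=W$ and $W_0(f,h)=e^{-2\pi ixp}f(x)\overline{\widehat h(p)}$. Since $Q_\BJ=Q_\Theta=\int_0^1W_\tau\,d\tau$, the Born--Jordan distribution satisfies (S).

\subsection{Random phases}
Throughout, the $\varepsilon_k$ are independent random variables, uniformly distributed on the unit circle. We use Khintchine's inequality in the following form.

\begin{proposition}\label{propphases}
Let $q_{kl}$, $1\le k,l\le N$, be integrable functions on a $\sigma$-finite measure space, and let $Z=\sum_{k,l}\varepsilon_k\overline{\varepsilon_l}\,q_{kl}$. Let $E_1,\dots,E_N$ be disjoint measurable sets, possibly empty, with union $E$. Then each of the sums
\[
\sum_{k\ne l}\|q_{kl}\|_{L^1(E_l)},\qquad\sum_{k\ne l}\|q_{kl}\|_{L^1(E_k)}
\]
is at most $\sqrt{2N}\;\E\|Z\|_{L^1(E)}$.
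\end{proposition}

\begin{proof}
Fix $l$ and a point of the space. The average of $\varepsilon_lZ$ over $\varepsilon_l$ is $Y=\sum_{k:k\ne l}\varepsilon_kq_{kl}$, so $\E|Z|\ge\E|Y|$. Since $\E|Y|^4\le2(\E|Y|^2)^2$, H\"older's inequality gives
\[
\E|Y|\ge 2^{-1/2}(\E|Y|^2)^{1/2}\ge(2N)^{-1/2}\sum_{k:k\ne l}|q_{kl}| .
\]
Integrate over $E_l$ and sum over $l$. For the second sum apply this to $\overline Z$.
\end{proof}

\subsection{Separated pairs of cubes}
For $j\in\Z$ partition $\R^n$ by a grid of half-open cubes of diameter $2^{j-4}$. For such a cube $I$, let $I^*$ be its closed $2^{j-4}$-neighbourhood. Let $\mathcal P_j$ be the set of pairs $(I,I')$ of these cubes such that $2^{j-1}\le|u-u'|\le2^{j+1}$ for some $u\in I$, $u'\in I'$. The count in the next proof is a version of the linear bound for well-separated pair decompositions, due to Callahan and Kosaraju \cite{ck}.

\begin{proposition}\label{proppairs}
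If $m$ is a probability measure carried by a set $S\subset\R^n$ of at most $N$ points, then
\[
\sum_{j\in\Z}\ \sum_{(I,I')\in\mathcal P_j}\sqrt{m(I^*)\,m(I'^*)}\le C\sqrt N .
\]
\end{proposition}

\begin{proof}
If $(I,I')\in\mathcal P_j$, $s\in I^*$ and $s'\in I'^*$, then
\begin{equation}\label{sep}
2^{j-2}\le|s-s'|\le2^{j+2}.
\end{equation}
So a given pair $(s,s')$ lies in a bounded number of the sets $I^*\times I'^*$, and the sum of all the products $m(I^*)m(I'^*)$ is at most $C$. By the Cauchy--Schwarz inequality it is enough to show that at most $CN$ terms are nonzero.

Put $S_i=S$ for all sufficiently negative $i$. Inductively, let $S_i$ be a maximal subset of $S_{i-1}$ with mutual distances at least $2^i$. Every point of $S$ is then at distance less than $2^{i+1}$ from $S_i$.

Given a nonzero term, choose $s\in S\cap I^*$ and $s'\in S\cap I'^*$, and then $t,t'\in S_{j-4}$ with $|s-t|,|s'-t'|<2^{j-3}$. By \eqref{sep}, $0<|t-t'|<2^{j+3}$. Hence one of $t,t'$ belongs to $S_{j-4}\setminus S_{j+3}$. Both cubes lie within distance $C2^j$ of this point, so for fixed $j$ the point accounts for at most $C$ terms. Finally, each point of $S$ belongs to $S_{j-4}\setminus S_{j+3}$ for at most seven values of $j$.
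\end{proof}

\subsection{Superpositions of coherent states}
Nearby coherent states can cancel almost completely, so a normalized superposition need not stay within a bounded distance of the centres. The following bound allows us to dispense with any separation hypothesis.

\begin{proposition}\label{propcoh}
Let $f$ be a unit vector in the span of $g_{z_1},\dots,g_{z_N}$, where $z_k=(x_k,p_k)$. Put $X=\{x_1,\dots,x_N\}$ and $P=\{p_1,\dots,p_N\}$. Then
\[
\|\dist(\cdot,X)f\|^2+\|\dist(\cdot,P)\widehat f\,\|^2\le\frac{nN^2}{2\pi}.
\]
\end{proposition}

\begin{proof}
We may assume the $g_{z_k}$ linearly independent. Let $u_1,\dots,u_N$ be their Gram--Schmidt orthonormalization. Fix a coordinate $\nu$ and let $a=\sqrt\pi(\widehat x_\nu+i\widehat p_\nu)$. Then $[a,a^*]=1$ and $ag_{z_k}=\lambda_kg_{z_k}$, with $\lambda_k=\sqrt\pi(x_{k,\nu}+ip_{k,\nu})$. Thus $(a-\lambda_l)u_l$ lies in the span of $u_1,\dots,u_{l-1}$. With $t_{kl}=|\langle au_l,u_k\rangle|^2$ for $k<l$, we get
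\[
c_l:=\|(a-\lambda_l)u_l\|^2=\sum_{k:k<l}t_{kl}.
\]
By Bessel's inequality,
\[
\sum_{l:l>k}t_{kl}\le\|(a-\lambda_k)^*u_k\|^2=c_k+1 .
\]
Sum this over $k\le m$ and cancel the terms common to both sides. The result is $\sum_{k\le m<l}t_{kl}\le m$, whence $c_{m+1}\le m$. Therefore
\[
2\pi\big(\|(\widehat x_\nu-x_{k,\nu})u_k\|^2+\|(\widehat p_\nu-p_{k,\nu})u_k\|^2\big)=2c_k+1\le2k-1 .
\]
Summing over $k$ and $\nu$ gives
\[
\sum_k\big(\|\dist(\cdot,X)u_k\|^2+\|\dist(\cdot,P)\widehat{u_k}\|^2\big)\le nN^2/2\pi .
\]
Now expand $f$ in the $u_k$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{A quantitative form of Wigner's theorem}

\begin{theorem}\label{thmN}
Let $n\ge1$ and let $Q$ satisfy {\rm(M)}. If $Q$ satisfies {\rm(L)} or belongs to the Cohen class, then
\[
\I_Q(N)\ge\tfrac16\sqrt N\qquad\text{for all }N\ge1.
\]
\end{theorem}

\begin{proof}
By Section 2.2 we may assume that $N>36$, that $B:=\I_Q(N)$ is finite, and that (L) holds. Then \eqref{polar} holds on the span of any $N$ coherent states.

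For $v\in\mathbb C$ let $G_v(x)=e^{2\pi ivx_1}g(x)$. This function has norm $e^{\pi(\operatorname{Im}v)^2}$, and it is a multiple of a coherent state whose centre has $p_1=\operatorname{Re}v$. For $k,l\in\Z$ put $q_{kl}=Q(G_k,G_l)$. By \eqref{polar},
\begin{equation}\label{mass}
\|q_{kl}\|_1\ge\int|G_k\overline{G_l}|=1 .
\end{equation}

\medskip
{\it 1) For each fixed $d\ge1$,}
\begin{equation}\label{tight}
\lim_{r\to\infty}\sup_{l\in\Z}\int_{|p_1-l|>r}|q_{l+d,l}|=0 .
\end{equation}
Suppose not. Then there are $\delta>0$, integers $l_i$, and functions $a_i$ with $|a_i|\le1$ which vanish for $|p_1-l_i|\le i$, such that the functions
\[
u_i(v,w)=\int a_i\,Q(G_{l_i+v},G_{l_i+\overline w})
\]
satisfy $|u_i(d,0)|\ge\delta$. By \eqref{polar} they are locally bounded on $\mathbb C^2$, uniformly in $i$.

They are also holomorphic in each variable, hence entire. Indeed $v\mapsto G_v$ is holomorphic with values in $L^2$, and two of its difference quotients at a given point involve only three coherent states. So by \eqref{polar} the difference quotients of $u_i$ satisfy the Cauchy criterion.

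By Montel's theorem a subsequence converges to an entire function $u$. By (L), $u(v,\overline v)=0$ for all $v$. This forces $u\equiv0$, contradicting $|u(d,0)|\ge\delta$.

\medskip
{\it 2) Averaging over frequency shifts.} Define probability measures on $\Z$ by
\[
\kappa_{d,l}(m)=\|q_{l+d,l}\|_1^{-1}\int_{\lfloor p_1\rfloor=l+m}|q_{l+d,l}| .
\]
By \eqref{tight} and a diagonal argument, there is a sequence of integers $M\to\infty$ along which, for every $d\ge1$, the averages $M^{-1}\sum_{l=1}^M\kappa_{d,l}$ converge in $\ell^1(\Z)$ to a probability measure $\kappa_d$.

Let $s_1<\dots<s_N$ be integers and let $E_1,\dots,E_N\subset\Z$ be disjoint. For $t\in\Z$ the function $f=\sum_k\varepsilon_kG_{s_k+t}$ satisfies $\E\|Qf\|_1\le B\,\E\|f\|^2=BN$. Apply Proposition \ref{propphases} to $Qf$ and the sets $\{\lfloor p_1\rfloor\in E_k+t\}$, use \eqref{mass}, and average over $1\le t\le M$. In the limit,
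\begin{equation}\label{twosums}
\begin{split}
\sum_{l<k}\kappa_{s_k-s_l}(E_l-s_l)&\le\sqrt2\,N^{3/2}B,\\
\sum_{l<k}\kappa_{s_k-s_l}(E_k-s_l)&\le\sqrt2\,N^{3/2}B .
\end{split}
\end{equation}

\medskip
{\it 3) Choice of the frequencies.} We shall arrange that, on average, nearly all the mass of the cross term with indices $l<k$ lies either near $s_l$ or in an annulus depending only on $k$.

Let $\overline\kappa_T=T^{-1}\sum_{T<d\le2T}\kappa_d$. Along some infinite set $\mathcal T$ of positive integers, $\overline\kappa_T$ converges pointwise to a measure $\nu$ of mass at most $1$. Fix $0<\delta<1/3$ and choose $r\ge1$ with $\nu(|m|>r)<\delta$. Put $\rho_0=r$. For $k=1,\dots,N$ choose first $T_k\in\mathcal T$, and then $\rho_k$, so large that
\begin{align*}
T_k&\ge\rho_{k-1}/\delta,&\overline\kappa_{T_k}(r<|m|\le2\rho_{k-1})&<\delta,\\
\rho_k&\ge4T_k,&\overline\kappa_{T_k}(|m|>\rho_k/2)&<\delta .
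\end{align*}
Let $H_k$ be the union of the two sets appearing here, so that $\overline\kappa_{T_k}(H_k)<2\delta$.

Take independent random integers $s_k$, uniform on $(T_k,2T_k]$. For $l<k$ we have $0<s_l\le\rho_{k-1}/2\le\delta T_k$ and $s_k-s_l>2r$. The sets $V_l=\{m:|m-s_l|\le r\}$ are therefore disjoint, and so are the annuli $A_k=\{m:\rho_{k-1}<|m|\le\rho_k\}$. Moreover, for $l<k$,
\[
\Z=(V_l-s_l)\cup(A_k-s_l)\cup H_k .
\]
Given $s_l$, the difference $s_k-s_l$ is uniform on $T_k$ integers, of which at most $\delta T_k$ lie outside $(T_k,2T_k]$. Hence $\E\,\kappa_{s_k-s_l}(H_k)\le3\delta$.

Use the first inequality of \eqref{twosums} with the sets $V_l$ and the second with the sets $A_k$. Adding them and taking expectations,
\[
(1-3\delta)\frac{N(N-1)}2\le2\sqrt2\,N^{3/2}B .
\]
As $\delta\to0$ this gives $B\ge(N-1)/(4\sqrt{2N})$, which exceeds $\sqrt N/6$ for $N>36$.
\end{proof}

The quantization associated with $Q$ assigns to $a\in C_c^\infty(\R^{2n})$ the sesquilinear form $\langle\operatorname{Op}_Q(a)f,h\rangle=\int a\,Q(f,h)$.

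\begin{corollary}\label{corgeneric}
Let $Q$ be as in Theorem \ref{thmN}.
\begin{itemize}
\item[(i)] There is no constant $B$ such that $\|\operatorname{Op}_Q(a)\|_{L^2\to L^2}\le B\|a\|_\infty$ for all $a\in C_c^\infty(\R^{2n})$.
\item[(ii)] If $Q$ extends continuously from $L^2\times L^2$ to $L^1_{\rm loc}$, then $Qf\notin L^1$ for all $f$ in a dense $G_\delta$ subset of $L^2(\R^n)$.
\item[(iii)] If $Q=Q_\Phi$ with $\Phi$ bounded and continuous, and $Qf$ is real and not in $L^1$, then its positive and negative parts both have infinite integral.
\end{itemize}
\end{corollary}

\begin{proof}
The bound in (i) would give $\I_Q(N)\le B$ for all $N$. For (ii), the sets $\{f:\|Qf\|_1\le m\}$ are closed. If one of them contained a ball centred at $f_0$, the identity
\[
2Qh=Q(f_0+h)+Q(f_0-h)-2Qf_0
\]
would again make $\I_Q$ bounded. So Baire's theorem applies. For (iii), Parseval's formula shows that $\int Qf(z)e^{-\pi t|z|^2}dz\to\Phi(0)\|f\|^2$ as $t\to0$. By monotone convergence, if one of the two parts were integrable, so would be the other.
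\end{proof}

\section{The case of a prescribed time-bandwidth product}

In this section $n=1$. Put $e_k(t)=e^{2\pi ikt}$ and $\T=\R/\Z$. Fix $\gamma\in\mathcal S(\R)$ with $\|\gamma\|=1$ and $\widehat\gamma$ supported in $[1/4,3/4]$, and let $\gamma_k=e_k\gamma$. The functions $\gamma_k$ have disjoint spectra, and so do the functions $x\gamma_k$. Hence, if $F\neq0$ is a trigonometric polynomial with frequencies among $D$ consecutive integers,
\begin{equation}\label{tb}
\|F\gamma\|=\|F\|_{L^2(\T)},\qquad\Delta(F\gamma)\le C_0D,\qquad C_0=\|x\gamma\| .
\end{equation}

\begin{theorem}\label{thmR}
There is an absolute constant $c>0$ such that every sesquilinear distribution satisfying {\rm(M)} and {\rm(S)} has
\[
\J_Q(R)\ge c\log R\qquad\text{for all }R\ge2 .
\]
\end{theorem}

\begin{proof}
Since $\J_Q\ge1$, it is enough to prove that $B:=\J_Q(R)\ge(L-4)/700$ whenever $L\ge5$ is an integer with $C_02^L\le R$. We may assume $B<\infty$.

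\medskip
{\it 1) Reduction to a discrete covariant model.} For $|k-l|<2^L$ and $m\in\Z$ let
\[
K_{kl}(m)=\int_m^{m+1}\!\!\int_\R e_{l-k}(x)\,Q(\gamma_k,\gamma_l)(x,p)\,dx\,dp .
\]
By \eqref{polar} and \eqref{tb}, $|K_{kl}(m)|\le2B$ and $\sum_mK_{kl}(m)=1$. By (S) and polarization, $K_{kl}(m)=0$ unless $m$ lies between $k$ and $l$, endpoints included.

Let $F=\sum c_ke_k$ have frequencies among $2^L$ consecutive integers. Moving the absolute value inside the integral, and then translating $t$ by $x$, we find
\begin{equation}\label{transfer}
\int_\T\sum_m\Big|\sum_{k,l}c_k\overline{c_l}\,e_{k-l}(t)K_{kl}(m)\Big|\,dt\le\int_\T\|Q(F(\cdot+t)\gamma)\|_1\,dt\le B\|F\|^2 .
\end{equation}
Along a suitable sequence $M\to\infty$ the limits
\[
K_d(m)=\lim\frac1M\sum_{l=1}^MK_{l+d,l}(l+m),\qquad|d|<2^L,
\]
all exist. Each $K_d$ is supported between $0$ and $d$ and has sum $1$. For $F=\sum c_ke_k$ and $H=\sum b_le_l$ with frequencies in $[0,2^L)$, define
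\[
q(F,H)(t,m)=\sum_{k,l}c_k\overline{b_l}\,e_{k-l}(t)K_{k-l}(m-l),\qquad qF=q(F,F).
\]
Applying \eqref{transfer} to $e_sF$ and averaging over $s$ gives $\|qF\|_{L^1(\T\times\Z)}\le B\|F\|^2$.

From now on, intervals are intervals of integers. For $0\le w\le L$ let $\Lambda_w$ be the maximum of $\|qF\|_{L^1(\T\times\Z)}$ over unit vectors $F$ with frequencies in $[0,2^w)$. Then
\[
0\le\Lambda_0\le\dots\le\Lambda_L\le B .
\]
Choose a maximizer $F_w=\sum c_ke_k$, and let $\nu_w(k)=|c_k|^2$. This is a probability measure on $[0,2^w)$. We have $\nu_0=\delta_0$, and we also put $\nu_{-1}=\delta_0$.

\medskip
{\it 2) Location of the mass of $K_d$.} Fix $0\le v\le L-5$ and put $U=2^{v+2}$. For $U\le d<8U$ and $0\le w\le v$, writing $\ell=2^w$, let
\[
\Omega_w(d)=\begin{cases}[\ell,4\ell)\cup[d-3\ell,d)&\text{if }w<v,\\ [\ell,d)&\text{if }w=v,\end{cases}
\]
and
\[
\alpha_w(d)=\sum_{m\in\Omega_w(d)}|(K_d\ast\nu_w)(m)|,\qquad\beta(d)=|K_d(0)|+|K_d(d)| .
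\]
We claim that
\begin{equation}\label{cover}
1\le\beta(d)+\sum_{w=0}^v\alpha_w(d).
\end{equation}
The measures $\nu_w$ are unrelated to each other, so we telescope by convolving with two consecutive ones. Let $\chi_w$ be the indicator function of $[2^{w+1}-1,d)$, and
\[
P_w=\sum_m(K_d\ast\nu_{w-1}\ast\nu_w)(m)\,\chi_w(m).
\]
Then $P_0=1-K_d(0)-K_d(d)$. The numbers $P_w$ and $P_{w+1}$ are obtained by summing $K_d\ast\nu_w$ against the functions
\[
m\mapsto\sum_s\nu_{w-1}(s)\chi_w(m+s),\qquad m\mapsto\sum_s\nu_{w+1}(s)\chi_{w+1}(m+s),
\]
respectively. Both take values in $[0,1]$, vanish outside $[\ell,d)$, and equal $1$ on $[4\ell,d-3\ell)$. Hence $|P_w-P_{w+1}|\le\alpha_w(d)$ for $w<v$, and $|P_v|\le\alpha_v(d)$. This proves \eqref{cover}.

\medskip
{\it 3) Mass in $\Omega_w(d)$ increases the maximum.} Let $\overline\alpha_w$ and $\overline\beta$ be the averages of $\alpha_w(d)$ and $\beta(d)$ over $d\in[3U,4U)$. We show that
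\begin{equation}\label{gain}
\overline\alpha_w\le24\cdot2^{-(v-w)/2}(\Lambda_{v+5}-\Lambda_w),\qquad\overline\beta\le24\cdot2^{-v/2}\Lambda_{v+5}.
\end{equation}
Let $M=2^{v-w}$ and $\mathcal A=\{4\ell i:0\le i<M\}\subset[0,U)$. For $u\in[2U,5U)$ let $\mathcal B=u+\mathcal A$. The $2M$ blocks $s+[0,\ell)$, $s\in\mathcal A\cup\mathcal B$, are disjoint and lie in $[0,8U)=[0,2^{v+5})$. Consider
\[
Z=q\Big(\sum_{s\in\mathcal A\cup\mathcal B}\varepsilon_se_sF_w\Big)=\sum_{s,s'}\varepsilon_s\overline{\varepsilon_{s'}}\,q_{ss'},\qquad q_{ss'}=q(e_sF_w,e_{s'}F_w).
\]
We have $\|Z\|_1\le2M\Lambda_{v+5}$. The function $q_{ss}$ is a translate of $qF_w$; it is supported over the block of $s$ and has norm $\Lambda_w$. Since $\E Z=\sum_sq_{ss}$, the expected mass of $|Z|$ over the blocks is at least $2M\Lambda_w$. Its expected mass over the gaps between the blocks is therefore at most $2M(\Lambda_{v+5}-\Lambda_w)$.

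For $a\in\mathcal A$ let $E_a$ be the gap following the block of $a$. For $b\in\mathcal B$ let $E_b$ be the gap preceding the block of $b$. With $d=b-a$ we have
\[
a+\Omega_w(d)\subset E_a\cup E_b .
\]
Indeed, if $w<v$ every gap has length at least $3\ell$, and if $w=v$ there is a single gap, equal to $[\ell,d)$. The Fourier coefficient of $q_{ba}(\cdot,m)$ at the frequency $d$ is $(K_d\ast\nu_w)(m-a)$. Consequently
\[
\alpha_w(b-a)\le\|q_{ba}\|_{L^1(\T\times E_a)}+\|q_{ba}\|_{L^1(\T\times E_b)} .
\]
Apply Proposition \ref{propphases} once with the sets $\T\times E_a$, $a\in\mathcal A$, and once with the sets $\T\times E_b$, $b\in\mathcal B$, the remaining sets being empty each time. We obtain
\[
\sum_{a\in\mathcal A,\,b\in\mathcal B}\alpha_w(b-a)\le2\sqrt{4M}\cdot2M(\Lambda_{v+5}-\Lambda_w).
\]
For fixed $a,a'\in\mathcal A$, the number $u+a'-a$ takes every value in $[3U,4U)$ as $u$ runs through $[2U,5U)$. So the average over $u$ of the left side is at least $M^2\overline\alpha_w/3$. This is the first inequality in \eqref{gain}.

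For the second take $w=0$, replace the gaps by the singletons $E_a=\{a\}$ and $E_b=\{b\}$, and use the bound $2M\Lambda_{v+5}$ for the total mass of $|Z|$.

\medskip
{\it 4) Conclusion.} By \eqref{cover} and \eqref{gain},
\[
\frac1{24}\le2^{-v/2}\Lambda_L+\sum_{i=0}^v2^{-i/2}(\Lambda_{v+5}-\Lambda_{v-i}).
\]
Sum over $0\le v\le L-5$. For fixed $i$, each increment $\Lambda_{w+1}-\Lambda_w$ occurs in at most $i+5$ of the differences. Thus
\[
L-4\le24\,\Lambda_L\sum_{i\ge0}2^{-i/2}(i+6)\le700\,B .\qedhere
\]
\end{proof}

The Choi--Williams kernel and the kernels $\Theta^k$, $k\ge2$, do not have property (S). They are covered by the following simpler argument, in which the constant depends on the kernel.

\begin{proposition}\label{propscale}
Let $Q=\int_\R\omega(\tau)W_\tau\,d\tau$, with $\omega\in L^1(\R)$ and $\int\omega=1$. Then $\J_Q(R)\ge c_\omega\log R$ for some $c_\omega>0$.
\end{proposition}

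\begin{proof}
Choose an integer $b\ge16$ so large that $|\omega|$ has integral at most $1/2$ outside
\[
Y=\{\tau:\ |\tau|\le b^{1/2}/2,\ \dist(\tau,\{0,1\})\ge2b^{-1/2}\}.
\]
Let $f=2^{-L/2}\gamma\prod_{j=1}^L(1+\varepsilon_je_{b^j})$. By \eqref{tb}, $\|f\|=1$ and $\Delta(f)\le2C_0b^L$. We show that $\J_Q(R)\ge L/4$ for $R\ge2C_0b^L$, and may assume that this quantity is finite.

Let $\Sigma$ be the set of sums of subsets of $\{b,\dots,b^L\}$, and $\Sigma_j$ the set of those which omit $b^j$. Then
\[
\E(\overline{\varepsilon_j}\,Qf)=2^{-L}\sum_{s\in\Sigma_j}Q(\gamma_{s+b^j},\gamma_s).
\]
The sets $E_j=\{p:\ b^{j-1/2}<\dist(p,\Sigma)\le b^{j+1/2}\}$ are disjoint. Evaluating the Fourier transform at $\eta=b^j$ by \eqref{amb}, we get
\begin{multline*}
\int_{E_j}\int_\R e_{-b^j}(x)\,Q(\gamma_{s+b^j},\gamma_s)\,dx\,dp\\
=\iint|\widehat\gamma(u)|^2\omega(\tau)\,1_{E_j}(s+u+\tau b^j)\,du\,d\tau .
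\end{multline*}
If $s\in\Sigma_j$, every point of $\Sigma$ is either within $2b^{j-1}$ of $\{s,s+b^j\}$, or at distance at least $b^{j+1}-2b^j$ from $s$. Hence $s+u+\tau b^j\in E_j$ for $u\in[0,1]$ and $\tau\in Y$, and the last integral has real part at least $1/2$. Since $\Sigma_j$ has $2^{L-1}$ elements, $\E\|Qf\|_{L^1(\R\times E_j)}\ge1/4$. Now sum over $j$.
\end{proof}

\section{$L^1$ estimates for the Born--Jordan distribution}

For a bounded kernel $\Phi$, let $[\Phi]\in[0,\infty]$ be the best constant in
\[
\|Q_\Phi(f,h)\|_1\le[\Phi]\,\|f\|\|h\|,\qquad f,h\in L^2(\R^n).
\]
If $\Phi=\sum\Phi_i$ pointwise, with uniformly bounded partial sums, then $\sum Q_{\Phi_i}(f,h)$ converges in $L^2$. By Fatou's lemma $[\Phi]\le\sum[\Phi_i]$. We first estimate a single dyadic piece. The bound is a phase-space counterpart of the Birman--Solomyak trace class estimate for $a(\widehat x)b(\widehat p)$ \cite{bs}.

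\begin{proposition}\label{proppiece}
There is a continuous seminorm $\|\cdot\|_*$ on $\mathcal S(\R^{2n})$ such that, for all $\sigma\in\mathcal S(\R^{2n})$ and $\lambda,\mu>0$ with $\lambda\mu\ge1$,
\[
\big[e^{\pm\pi i\eta y}\sigma(\eta/\lambda,y/\mu)\big]\le(\lambda\mu)^{n/2}\|\sigma\|_* .
\]
\end{proposition}

\begin{proof}
Replacing $\Phi(\eta,y)$ by $\overline{\Phi(-\eta,-y)}$ replaces $Q_\Phi(f,h)$ by $\overline{Q_\Phi(h,f)}$, so it is enough to treat the plus sign. The distribution is then $W_0(f,h)\ast k$, where
\[
k(s,t)=e^{2\pi ist}(\lambda\mu)^n\varphi(\lambda s,\mu t),\qquad\varphi(s,t)=e^{-2\pi ist/(\lambda\mu)}\check\sigma(s,t),
\]
and $\check\sigma$ is the inverse Fourier transform of $\sigma$. Since $\lambda\mu\ge1$, each Schwartz seminorm of $\varphi$ is bounded by a seminorm of $\sigma$, uniformly in $\lambda$ and $\mu$. Expanding $\varphi$ in tensor products of Hermite functions, we can write
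\[
k(s,t)=(\lambda\mu)^{n/2}\sum_m c_m\,e^{2\pi ist}u_m(s)v_m(t),\qquad\sum_m|c_m|\le\|\sigma\|_*,
\]
with Schwartz functions $u_m,v_m$ of norm $1$ and convergence in $\mathcal S$. The convolution of $W_0(f,h)$ with $e^{2\pi ist}u_m(s)v_m(t)$ equals
\[
e^{-2\pi ixp}\Big(\int e^{2\pi isp}f(x-s)u_m(s)\,ds\Big)\Big(\int e^{2\pi ixt}\,\overline{\widehat h(p-t)}\,v_m(t)\,dt\Big).
\]
By Plancherel's theorem the two factors have norms $\|f\|$ and $\|h\|$ in $L^2(\R^{2n})$. Their product therefore has $L^1$ norm at most $\|f\|\|h\|$.
\end{proof}

Along with $\Theta$ we treat the isotropic kernel
\[
\Gamma(\eta,y)=e^{-|\eta|^2|y|^2}.
\]
It gives a real distribution with both marginals, and for $n=1$ it is a Choi--Williams kernel. The next theorem contains both upper bounds, and applies to components of any shape.

\begin{theorem}\label{thmupper}
Let $\Phi=\Theta$ and $n=1$, or $\Phi=\Gamma$ and $n\ge1$. Let $X,P\subset\R^n$ be nonempty sets with at most $N$ points each. For every $f\in L^2(\R^n)$ with $\|f\|=1$,
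\[
\|Q_\Phi f\|_1\le C\sqrt N+C\log\Big(2+\|\dist(\cdot,X)f\|\,\|\dist(\cdot,P)\widehat f\,\|\Big).
\]
\end{theorem}

\begin{proof}
Both kernels are invariant under $(\eta,y)\mapsto(\lambda\eta,y/\lambda)$, so $\|Q_\Phi f\|_1$ is unchanged by unitary dilations of $f$. The two norms in the logarithm are positive, and we may assume them finite. After dilating $f$, $X$ and $P$, we may assume that they have a common value $r$.

\medskip
{\it 1) Decomposition of the kernel.} Take $\chi\in C_c^\infty(\R^n)$, equal to $1$ for $|\eta|\le1$ and supported in $|\eta|\le2$. Let $\psi(\eta)=\chi(\eta)-\chi(2\eta)$. We claim that
\begin{equation}\label{annuli}
\big[\psi(\eta/\lambda)\psi(y/\mu)\Phi\big]\le C(\lambda\mu)^{-1/2}\qquad\text{if }\lambda\mu\ge1 .
\end{equation}
For $\Phi=\Theta$ and $n=1$, write the sine as a difference of exponentials and use Proposition \ref{proppiece} with
\[
\sigma(\eta,y)=(\lambda\mu)^{-1}\frac{\psi(\eta)\psi(y)}{2\pi i\eta y}.
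\]
For $\Phi=\Gamma$, use it with $\sigma=\psi(\eta)\psi(y)\exp(-(\lambda\mu)^2|\eta|^2|y|^2-\pi i\lambda\mu\,\eta y)$, whose seminorms decay faster than any power of $\lambda\mu$.

The same proposition with $\lambda\mu=1$, together with the dilation invariance of $\Phi$, gives
\begin{equation}\label{core}
\big[\psi(\eta/\lambda)\chi(\lambda y)\Phi\big]\le C,\qquad\big[\chi(\eta)\chi(y)\Phi\big]\le C .
\end{equation}
Now write $\Phi=\Phi_0+\sum_{j\ge1}(\Phi_j+\Phi_j')$, where
\begin{gather*}
\Phi_j=\psi(2^{-j}\eta)\chi(y)\Phi,\qquad\Phi_j'=\chi(\eta)\psi(2^{-j}y)\Phi,\\
\Phi_0=\chi(\eta)\chi(y)\Phi+\sum_{j,k\ge1}\psi(2^{-j}\eta)\psi(2^{-k}y)\Phi .
\end{gather*}
Since $\chi(y)=\chi(2^jy)+\sum_{m=1}^j\psi(2^{j-m}y)$, the estimates \eqref{annuli} and \eqref{core}, and their analogues with $\eta$ and $y$ exchanged, show that
\begin{equation}\label{uniform}
[\Phi_0]+[\Phi_j]+[\Phi_j']\le C\qquad\text{for all }j\ge1 .
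\end{equation}

\medskip
{\it 2) Summation over the scales.} Define $f_j$ by restricting $\widehat f$ to the set $\{\dist(\cdot,P)\le2^{j-4}\}$. Then $\|f-f_j\|\le\min(1,2^{4-j}r)$. By \eqref{uniform} and sesquilinearity,
\begin{equation}\label{tails}
\sum_{j\ge1}\|Q_{\Phi_j}f-Q_{\Phi_j}f_j\|_1\le C\sum_{j\ge1}\min(1,2^{4-j}r)\le C\log(2+r^2).
\end{equation}
Split $\widehat{f_j}$ along the cubes $I$ of diameter $2^{j-4}$ from Section 2.4, obtaining $f_j=\sum_If_{j,I}$. The kernel $\Phi_j$ is supported in $2^{j-1}\le|\eta|\le2^{j+1}$. By the second formula in \eqref{amb}, $Q_{\Phi_j}(f_{j,I},f_{j,I'})=0$ unless $(I,I')\in\mathcal P_j$.

Let $m$ be the image of $|\widehat f(p)|^2dp$ under a Borel map sending each $p$ to a nearest point of $P$. Then $\|f_{j,I}\|^2\le m(I^*)$. By \eqref{uniform} and Proposition \ref{proppairs},
\begin{equation}\label{heads}
\sum_{j\ge1}\|Q_{\Phi_j}f_j\|_1\le C\sum_{j\ge1}\sum_{(I,I')\in\mathcal P_j}\sqrt{m(I^*)m(I'^*)}\le C\sqrt N .
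\end{equation}
The kernels $\Phi_j'$ satisfy the analogues of \eqref{tails} and \eqref{heads}: one cuts $f$ instead of $\widehat f$, replaces $P$ by $X$, and uses the first formula in \eqref{amb}. Adding these bounds and the one for $\Phi_0$ proves the theorem.
\end{proof}

Proposition \ref{propcoh} shows that the logarithm in Theorem \ref{thmupper} is at most $C\log(2+N)$ when $f\in\mathcal G_N$. Taking instead $N=1$, it can be made equal to $\log(2+\Delta(f))$. So for the kernels of that theorem,
\begin{equation}\label{upper}
\I_{Q_\Phi}(N)\le C\sqrt N,\qquad\J_{Q_\Phi}(R)\le C\log R .
\end{equation}

\section{Optimality of the Born--Jordan distribution}

We first record a condition under which the cross terms are not damped at all.

\begin{proposition}\label{propplane}
Let $\Phi$ be bounded and continuous, and equal to $1$ on a two-dimensional subspace $V\subset\R^{2n}$ with $JV=V$. Then $\I_{Q_\Phi}(N)\ge2N/\pi$.
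\end{proposition}

\begin{proof}
Take $0\ne z_0\in V$, $z_k=\lambda2^kz_0$ and $f=\sum_{k=1}^Ng_{z_k}$. We may assume that $Q_\Phi f\in L^1$ for all $\lambda>0$. The Fourier transforms of $Q_\Phi f$ and $Wf$ agree on $V$. Hence integrating either of them along $V^\perp$ gives the same function $F$ on $V$, and $\|Q_\Phi f\|_1\ge\|F\|_{L^1(V)}$. A Gaussian integration gives
\[
W(g_z,g_{z'})(w)=c_{z,z'}\,2^ne^{2\pi iJ(z-z')\cdot w}e^{-2\pi|w-(z+z')/2|^2},\qquad|c_{z,z'}|=1 .
\]
Since $J(z_k-z_l)\in V$, the function $F$ is a sum of Gaussians of integral $1$, centred at the distinct points $(z_k+z_l)/2$, $k\le l$. Those with $k<l$ are multiplied by $2\cos(2\pi J(z_k-z_l)\cdot w+\theta_{kl})$, for some phases $\theta_{kl}$.

As $\lambda\to\infty$ the centres separate and the frequencies tend to infinity. The mean of $2|\cos|$ is $4/\pi$, so
\[
\|F\|_{L^1(V)}\to N+\frac4\pi\binom N2\ge\frac{2N^2}\pi ,
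\]
while $\|f\|^2\to N$.
\end{proof}

\begin{theorem}\label{thmone}
Let $n=1$. For all $N\ge1$ and $R\ge2$,
\[
\I_\BJ(N)\asymp\sqrt N,\qquad\J_\BJ(R)\asymp\log R,
\]
whereas $\I_W(N)\ge2N/\pi$ and $\J_W(R)\ge c\sqrt R$. The Born--Jordan distribution satisfies {\rm(M)}, {\rm(L)} and {\rm(S)}, and there is an absolute constant $C$ such that
\begin{align*}
\I_\BJ(N)&\le C\,\I_Q(N)&&\text{for every $Q$ as in Theorem \ref{thmN}},\\
\J_\BJ(R)&\le C\,\J_Q(R)&&\text{for every $Q$ as in Theorem \ref{thmR}}.
\end{align*}
\end{theorem}

\begin{proof}
Properties (M) and (S) were noted in Section 2.2, and (L) holds because $Q_\BJ g\in L^1$ by \eqref{upper}. The other assertions on $Q_\BJ$ follow from \eqref{upper} and Theorems \ref{thmN} and \ref{thmR}. The bound for $\I_W$ is Proposition \ref{propplane} with $V=\R^2$.

For $\J_W$, take a set $\Sigma$ of $N$ integers in $[0,CN^2]$ whose sums $k+l$, $k\le l$, are distinct. Such sets exist by Erd\H os and Tur\'an \cite{et}. Let $f=\sum_{k\in\Sigma}\gamma_k$, so that $\|f\|^2=N$ and $\Delta(f)\le CN^2$. The function $W(\gamma_k,\gamma_l)$ is supported in the strip $p\in(k+l)/2+[1/4,3/4]$, and for $k\le l$ these strips have disjoint interiors. We have $\|W\gamma_k\|_1\ge1$. For $k<l$ the position marginal gives
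\[
\|2\operatorname{Re}W(\gamma_k,\gamma_l)\|_1\ge\int2\cos^2(2\pi(k-l)x)\,|\gamma(x)|^2dx=1 .
\]
Thus $\|Wf\|_1\ge N^2/2$, and so $\J_W(CN^2)\ge N/2$.
\end{proof}

\begin{theorem}\label{thmhigher}
Let $n\ge2$. If $\Phi(\eta,y)=\phi(\eta y)$ with $\phi$ bounded and continuous and $\phi(0)=1$, in particular if $\Phi=\Theta$, then $\I_{Q_\Phi}(N)\ge2N/\pi$. On the other hand $\I_{Q_\Gamma}(N)\asymp\sqrt N$. Thus the order in Theorem \ref{thmN} is sharp in every dimension.
\end{theorem}

\begin{proof}
Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors of $\R^n$. Let $V$ be spanned by $(\mathbf e_1,\mathbf e_2)$ and $J(\mathbf e_1,\mathbf e_2)=(\mathbf e_2,-\mathbf e_1)$. The points of $V$ have the form $\eta=a\mathbf e_1+b\mathbf e_2$, $y=a\mathbf e_2-b\mathbf e_1$. So $\eta y=0$ on $V$, and Proposition \ref{propplane} applies. The assertion on $\Gamma$ follows from \eqref{upper} and Theorem \ref{thmN}.
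\end{proof}

\end{document}
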